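\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,float}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Existence of Perfect Codes in the\\ Euclidean and $\ell_p$ Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect code of radius $r$ in the $\ell_p$ metric is a tiling of $\Z^n$ by translates of the set of integer points in an $\ell_p$ ball. Campello, Jorge, Strapasson, and Costa posed the problem of determining the parameters of such codes. We settle the Euclidean case. For $n\ge3$ and $r^2$ a positive integer, a perfect code exists if and only if $r=1$, $(n,r)=(3,\sqrt3)$, or $(n,r)=(11,\sqrt2)$. Neither linearity nor periodicity is assumed.

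The main step is local. For every integer $p\ge2$ and every $n\ge3$, we prove that a discrete $\ell_p$ ball of radius at least two cannot even be surrounded by disjoint translates of itself, unless it is a cube. The smaller balls are limited-magnitude error balls, and we treat them by an exact second-moment identity. Together, the two arguments decide existence for each fixed $p\ge3$ for all but finitely many balls of dimension at least three.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an integer $p\ge2$. For $x\in\Z^n$ and a positive integer $R$, put
\[
 F(x)=\sum_{i=1}^n|x_i|^p,
 \qquad
 B_p^n(R)=\{x\in\Z^n:F(x)\le R\}.
\]
This is the ball of \emph{radius} $r=R^{1/p}$ in the $\ell_p$ metric, and $p=2$ gives the \emph{Euclidean metric}. A set $C\subseteq\Z^n$ is a \emph{perfect code} for this ball if the translates $B_p^n(R)+c$, $c\in C$, partition $\Z^n$. The code is \emph{linear} if it is a subgroup.

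With $p=1$, the same definition gives perfect Lee codes. Golomb and Welch \cite{GW} conjectured that none exist for $n\ge3$ and $r\ge2$, and a proof was recently given by Chen, Huang, and Luo \cite{CHL}. Much less is known for $p\ge2$. Sol\'e and Belfiore \cite{SB} built spherical codes from Euclidean codes over large alphabets and asked whether perfect codes exist in that metric. Campello, Jorge, Strapasson, and Costa \cite{CJSC} then posed the problem of characterizing the triples $(n,r,p)$ that admit a perfect code in $\Z^n$. They showed that $r=O(n^{1/p})$ for linear codes, and they found the possible radii of linear Euclidean codes in dimensions two and three. Zhang and Ge \cite{ZG} obtained further restrictions on linear codes.

The small balls have also been studied for another reason. If $t<\min\{n,2^p\}$, then $B_p^n(t)$ equals
\[
 T(n,t)=\{x\in\{0,\pm1\}^n:\|x\|_1\le t\},
\]
which is the \emph{limited-magnitude error ball} $\mathcal B(n,t,1,1)$ used in coding for flash memories \cite{WS}. Zhang, Lian, and Ge \cite{ZLG} determined when $T(n,2)$ has a lattice tiling. Xiao \cite{Xiao} recently excluded lattice tilings for $t\le10$ when $n$ lies in certain residue classes.

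We approach the problem through a local condition. The \emph{first outer shell} of $B=B_p^n(R)$ is
\[
 \partial B=\{y\notin B:y-u\in B\text{ for some }u\in\{\pm e_1,\ldots,\pm e_n\}\}.
\]
Zhang and Zhou \cite{ZZ} studied the following notion for Lee spheres, where it is equivalent to \v{S}pacapan's optimal local structures \cite{Sp}.

\begin{definition}
A set $\Omega\subseteq\Z^n\setminus\{0\}$ is a \emph{complete covering} of $B$ if the balls $B+z$, $z\in\Omega\cup\{0\}$, are pairwise disjoint and cover $\partial B$.
\end{definition}

A perfect code gives a complete covering around each codeword. For Lee spheres, complete coverings are excluded in \cite{ZZ} once $r$ is about $\sqrt{2n}$. For $p\ge2$, the obstruction appears at radius two in every dimension $n\ge3$.

\begin{theorem}\label{thm:local}
Let $p\ge2$, $n\ge3$, and $R\ge2^p$. Then $B_p^n(R)$ has a complete covering if and only if it is a cube, that is, if and only if $n\lfloor r\rfloor^p\le R$. The same condition characterizes the existence of a perfect code.
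\end{theorem}

The next result concerns radii smaller than two.

\begin{theorem}\label{thm:small}
Let $n>t\ge2$. Suppose that $t\le3$, or that $n$ is sufficiently large in terms of $t$. Then $T(n,t)$ tiles $\Z^n$ by translations if and only if $(n,t)=(11,2)$.
\end{theorem}

For $p=2$, these two theorems leave no case open.

\begin{theorem}\label{thm:euclid}
Let $n\ge3$. A perfect code for the Euclidean ball $B_2^n(R)$ exists if and only if
\[
 R=1,\qquad (n,R)=(3,3),\qquad\text{or}\qquad (n,R)=(11,2).
\]
\end{theorem}

\begin{corollary}\label{cor:p}
Fix $p\ge3$. For all but finitely many pairs $(n,R)$ with $n\ge3$, a perfect code for $B_p^n(R)$ exists if and only if $R=1$, the ball is a cube, or $(n,R)=(11,2)$. Any exceptional pair satisfies $4\le R<\min\{n,2^p\}$.
\end{corollary}

Table~\ref{tab:comparison} places these statements beside the earlier ones. A perfect code in $\Z_q^n$ with $q>2\lfloor r\rfloor$ lifts to $\Z^n$, so the nonexistence statements also hold over all such alphabets.

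\begin{table}[H]
\caption{Comparison with earlier results}\label{tab:comparison}
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}p{0.23\textwidth}Xp{0.28\textwidth}@{}}
\toprule
Source & Parameter condition & Conclusion\\
\midrule
Campello et al.\ \cite{CJSC} & $r$ above a bound of order $n^{1/p}$ & No linear perfect code\\
Campello et al.\ \cite{CJSC} & $p=2$, $n=3$, $R\ne1,3$ & No linear perfect code\\
Campello et al.\ \cite{CJSC} & Integer $r\ge3$, $(n-1)(r-1)^p+(r-2)^p\le r^p$ & No perfect code\\
Zhang--Lian--Ge \cite{ZLG} & $R=2$, $n\ge3$, $n\ne11$ & No linear perfect code\\
Xiao \cite{Xiao} & $2\le R\le10$, $R<2^p$, some residue classes of $n$ & No linear perfect code\\
Theorem~\ref{thm:local} & $n\ge3$, $R\ge2^p$, ball not a cube & No complete covering\\
Theorem~\ref{thm:small} & $R\in\{2,3\}$, $n>R$, $(n,R)\ne(11,2)$ & No perfect code\\
Theorem~\ref{thm:small} & $4\le R<2^p$, $n$ large & No perfect code\\
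\bottomrule
\end{tabularx}
\end{table}

\begin{remark}
From \cite{ZZ} we take the idea of working with the exact partition of the first outer shell. Section~\ref{sec:small} resembles their scheme of comparing a lower bound, obtained by decomposing the directions at a point, with an upper bound expressed through gaps between central coefficients. Their lower bound is an incidence rank, whereas ours is a second moment. The combination of an invariant mean, a partition of the signed directions, integer moment inequalities, and dilation was used for Lee spheres in \cite{CHL}. Group-ring counting modulo $3$ appeared earlier for lattice tilings of radius two \cite{LZ,ZLG}. The new ingredients here are the slot argument of Section~\ref{sec:nonexistence}, and the twists and the identity \eqref{eq:identity} of Section~\ref{sec:small}.
\end{remark}

Section~\ref{sec:prelim} collects the basic tools, and Section~\ref{sec:constructions} recalls the known codes. Theorem~\ref{thm:local} is proved in Section~\ref{sec:nonexistence}, and the other results in Section~\ref{sec:small}. Section~\ref{sec:conclusion} states what remains open.

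\section{Preliminaries}\label{sec:prelim}

\subsection{Splitting vectors}

Write $B=B_p^n(R)$, $f(a)=|a|^p$, and $\Delta(a)=f(a+1)-f(a)$ for $a\ge0$. Then
\[
 \Delta(0)=1,\qquad \Delta(a+1)\ge\Delta(a)+2,\qquad \Delta(2)>f(2).
\]
We apply $F$ to vectors of any length. Inequalities between vectors and absolute values of vectors are taken coordinatewise. A \emph{direction} is one of the vectors $\pm e_i$.

The ball $B$ is preserved by signed permutations and by decreasing absolute values. Convexity also gives the \emph{transfer rule}: if $x\in B$ and $|x_i|>|x_l|$, then lowering $|x_i|$ by one and raising $|x_l|$ by one gives a point of $B$.

A vector \emph{splits} if it belongs to $B+B$. The balls $B+z$ and $B+z'$ meet exactly when $z-z'$ splits. Thus neither an element of a complete covering nor the difference of two distinct elements can split.

\begin{lemma}\label{lem:split}
Let $\theta_1,\theta_2\ge0$ be integers with $F(w)\le\theta_1+\theta_2$. Then $w=w'+w''$ for some integer vectors with $F(w')\le\theta_1$ and $F(w'')\le\theta_2$.
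\end{lemma}

\begin{proof}
Assume $w\ge0$. Move units of $w$ into $w'$, finishing each coordinate before starting the next, for as long as $F(w')\le\theta_1$. If $w'=w$, we are done. Otherwise the process stops in a coordinate $l$ with $c=w'_l<w_l$ and $F(w')+\Delta(c)\ge\theta_1+1$. By convexity, $f(c+1)+f(w_l-c)\le f(w_l)+1$. Hence $F(w')+\Delta(c)+F(w'')\le F(w)+1$, which gives $F(w'')\le\theta_2$.
\end{proof}

\subsection{Offsets on the first outer shell}

If $y$ lies in the ball $B+z$ of a covering or tiling, we call $z$ the \emph{center} of $y$ and $v=z-y\in B$ its \emph{offset}. A point $y\notin B$ is \emph{minimal} if lowering the absolute value of any nonzero coordinate by one gives a point of $B$.

\begin{lemma}\label{lem:offset}
In a complete covering, let $y\in\partial B$ have offset $v$, and let $u$ be a direction with $y-u\in B$. Then $v+u\notin B$. Consequently $\ip vu\ge0$, and equality implies $F(v)=R$. If $y$ is minimal, then $v_iy_i\ge0$ for all $i$.
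\end{lemma}

\begin{proof}
If $v+u\in B$, then the center $(y-u)+(v+u)$ splits. The other assertions follow at once.
\end{proof}

\subsection{Three known results}

The following results are needed only in Section~\ref{sec:small}.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Dilation lemma; see \cite[Corollary~25]{HK}.)} If the translates of a finite set $T$ by $C$ tile $\Z^n$, and $a$ is a positive integer coprime to $|T|$, then the translates of $aT=\{ax:x\in T\}$ by $C$ tile $\Z^n$.
\item[(ii)] \textup{(Szegedy \cite{Sz}; see \cite[Theorem~19]{HK2}.)} If a tile of $\Z^n$ has prime size, contains $0$, and generates $\Z^n$, then it admits a lattice tiling.
\item[(iii)] \textup{(\cite{Ti,ZL}.)} If $n>t\ge2$ and $\mathbb F_3^n$ has a perfect $t$-error-correcting code in the Hamming metric, then $(n,t)=(11,2)$.
\end{enumerate}
\end{theorem}

\section{Constructions of Perfect Codes}\label{sec:constructions}

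All the codes in our theorems are known. The cross $B_p^n(1)$ tiles with the kernel of $x\mapsto\sum_iix_i \pmod{2n+1}$ \cite{GW}. The cube $[-k,k]^n$ tiles with $(2k+1)\Z^n$. The ball $T(11,2)$ tiles with the preimage in $\Z^{11}$ of the ternary Golay code \cite{WS}.

In the plane, $B_p^2(2^p)$ is the Lee sphere of radius two, which tiles \cite{GW}. The hypothesis $n\ge3$ in Theorem~\ref{thm:local} is therefore necessary.

\section{Nonexistence of Complete Coverings}\label{sec:nonexistence}

In this section $n\ge3$, $k=\lfloor r\rfloor\ge2$, and $nf(k)>R$, so that $B$ is not a cube. We suppose that $B$ has a complete covering and derive a contradiction. The idea is that the ball lying on top of $B$ overhangs the edge of the top face and leaves a gap too narrow for a third ball.

\subsection{Rim points and slots}

Write points as $(x_1,x')$, with the coordinates of $x'$ indexed by $2,\ldots,n$, and put
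\[
 B_i=\{x'\in\Z^{n-1}:(i,x')\in B\},\qquad \theta=R-f(k).
\]
A \emph{rim point} is a vector $y'\in[-k,k]^{n-1}\setminus B_k$ such that lowering the absolute value of any nonzero coordinate by one gives a point of $B_k$. The transfer rule gives $y'\in B_{k-1}$. Hence $(k,y')$ is a minimal point of $\partial B$.

By Lemma~\ref{lem:offset}, the center of $(k+1)e_1$ has the form
\[
 z^0=(k+1+a,w),\qquad 0\le a\le k,\qquad w\in B_a.
\]
We may assume $w_2\ge\cdots\ge w_n\ge0$. A rim point $y'$ is a \emph{slot} if $B+z^0$ contains $(k+1,y')$ or $(k+2,y')$ but not $(k,y')$. Equivalently,
\[
 y'-w\in(B_{a-1}\cup B_a)\setminus B_{a+1}.
\]

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] If $y'$ is a slot, then the offset $v$ of $(k,y')$ satisfies $v_1=0$ and $F(v)=R$.
\item[(ii)] If $a<k$, then $w\notin B_k+B_{a+1}$ and $\theta<\Delta(a)$. If moreover $\theta\ge1$, then $w_2\le a$.
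\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $v_1\ge1$, the ball containing $(k,y')$ also contains $(k+1,y')$ and $(k+2,y')$, so it meets $B+z^0$. Now apply Lemma~\ref{lem:offset}.

(ii) The first assertion holds because $z^0$ does not split. Lemma~\ref{lem:split} then gives $R-f(a)\ge F(w)>\theta+R-f(a+1)$. If $\theta\ge1$ and $w_2>a$, then $e_2\in B_k$, and $w-e_2\in B_{a+1}$ by the transfer rule. This contradicts the first assertion.
\end{proof}

\subsection{Radius at least three}

If a rim point satisfies $F(y')=R-f(k-1)$, then each nonzero coordinate has $\Delta(|y'_l|-1)\ge\Delta(k-1)$ and so equals $\pm k$. Call a rim point \emph{exceptional} if $k=3$, $F(y')=R-f(2)$, and $y'$ has a zero coordinate.

\begin{lemma}\label{lem:slot}
If $k\ge3$, then every slot is exceptional.
\end{lemma}

\begin{proof}
Let $y'$ be a slot, and let $(0,v')$ be the offset of $(k,y')$. By Lemma~\ref{lem:offset}, we may change signs so that $y',v'\ge0$. We look for $i\in\{1,2\}$ and $0\le d\le v'$ such that both terms of
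\[
 (k,y'+v')=(k-i,\,y'+d)+(i,\,v'-d)
\]
lie in $B$.

Suppose first that $v'_l>y'_l=c\ge1$ for some $l$. Then $c\le k-1$ and
\[
 F(y'+e_l)\le R-f(k)+\Delta(c-1)+\Delta(c).
\]
If $c=1$, the right side is $R-f(k)+f(2)\le R-f(k-1)$, and we take $d=e_l$, $i=1$. If $c\ge2$, it is at most $R-f(k-2)$, while $F(v'-e_l)\le R-\Delta(2)<R-f(2)$. We then take $d=e_l$, $i=2$.

Otherwise $v'\le y'$ on $\supp(y')$. The part $v''$ of $v'$ outside $\supp(y')$ then satisfies
\[
 F(v'')\ge R-F(y')\ge f(k-1)\ge f(2),
\]
and in particular $y'$ has a zero coordinate. If $F(y')<R-f(k-1)$, take a unit vector $d\le v''$ and $i=1$. If $k\ge4$, choose $d\le v''$ to be either twice a unit vector or a sum of $f(2)$ distinct unit vectors. Then $F(v'-d)\le R-f(2)$ and $F(y'+d)\le R-f(k-1)+f(2)\le R-f(k-2)$, so $i=2$ works. Only the exceptional case remains.
\end{proof}

\begin{proposition}\label{prop:k3}
There is no complete covering with $k\ge3$.
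\end{proposition}

\begin{proof}
If $a=0$, then $F(w)\le R\le(R-f(k-1))+(R-f(2))$, and $z^0$ splits as $(k-1,w')+(2,w'')$ by Lemma~\ref{lem:split}. Hence $a\ge1$ and $B_a\subseteq B_{a-1}$.

\emph{Case 1: $a=k$.} Here $B_{a+1}$ is empty. Starting from $w\in B_k$, raise coordinates one unit at a time inside $[0,k]^{n-1}$ until a point $\hat y\notin B_k$ is reached. This is possible because $B$ is not a cube, and the transfer rule gives $\hat y\in B_{k-1}$. Choose a rim point with $0\le y'\le\hat y$. Since $|y'-w|\le\hat y$, it is a slot, and so it is exceptional. Then $F(y')=R-f(2)\ge F(\hat y)$, so $y'=\hat y$. Choose $l$ and $l'$ with $w_l<\hat y_l$ and $\hat y_{l'}=0$. The vector $y''=\hat y-e_l+e_{l'}$ satisfies $y''\ge w$ and $F(y'')=R-f(3)+1$. It is a slot that is not exceptional, contrary to Lemma~\ref{lem:slot}.

\emph{Case 2: $a<k$ and $\theta\ge1$.} Define $j\ge1$ by $f(j)\le\theta<f(j+1)$. Lemma~\ref{lem:basic} gives $j<k$, $R<2f(k)$, $1\le w_2\le a$, and
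\begin{equation}\label{eq:away}
 y'-w\notin B_{a+1}\quad\text{whenever } |y'-w|\ge|w-x|\text{ for some }x\in B_k.
\end{equation}
Since $R<2f(k)$, an exceptional rim point has the form $\pm3e_l$, and it requires $j=2$ and $\theta=f(2)$. In each of the following three subcases, we find a slot that is not exceptional.

(a) Suppose that $\theta=f(j)$ and $w_2\ge j$. Take the rim point $y'=je_2-e_3$. By \eqref{eq:away} with $x=je_2$, it suffices to show that
\[
 (a-1,\,w_2-j,\,w_3+1,\,w_4,\ldots,w_n)\in B.
\]
For $w_3<a$, this follows from $(a,w)\in B$ by the transfer rule. For $w_3=a$, the rim point $je_2+e_3\le w$ is not a slot. Hence $(a+1,w_2-j,a-1,w_4,\ldots,w_n)\in B$, and this is a permutation of the required vector.

(b) Suppose that (a) does not apply and that $1\le w_i\le j$ for some $i$. Choose $x\in B_k$ maximal subject to $0\le x\le w$ and $x_i=w_i$. Since $w\notin B_k$, there is $l\ne i$ with $x_l<w_l$, and maximality gives
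\begin{equation}\label{eq:slack}
 \theta-F(x)<\Delta(x_l)\le\Delta(a-1).
\end{equation}
Let $c\le j$ be the largest value to which $x_i$ can be raised without leaving $B_k$. Let $\hat x$ be obtained by raising $x_i$ to $c+1$, and choose a rim point with $0\le y'\le\hat x$. Then $|y'-w|\ge w-x$ and $|y'_i-w_i|\le c$. Therefore
\[
 F(y'-w)\le F(w)+f(c)-f(w_i)\le F(w)+\theta-F(x)<R-f(a-1),
\]
and $y'$ is a slot. If it were exceptional, we would have $y'=3e_i$, $c=2$, and $x=w_ie_i$. Then \eqref{eq:slack} would give $w_i=2=j$, and (a) would apply.

(c) In the remaining subcase, $\theta>f(j)$ and every nonzero $w_l$ exceeds $j$. No rim point is exceptional. If $w_3>0$, then $(j+1)e_3$ is not a slot, so $w-(j+1)e_3\in B_{a+1}$. The transfer rule gives $w-e_2-je_3\in B_{a+1}$, which is impossible because $e_2+je_3\in B_k$. Thus $w=be_2$. Since $w\notin B_k+B_k$, we have $a\ge b\ge2j+1$.

Let $i\le j+1$ be the least positive integer with $je_2+ie_3\notin B_k$. If $i\le j$, then $y'=je_2+ie_3$ is a rim point and $F(y'-w)=f(b-j)+f(i)\le F(w)$. By \eqref{eq:away}, it is a slot.

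If $i=j+1$, then $2f(j)<f(j+1)$, and we claim that $f(j+1)\le\Delta(2j)$. For $p=2$, we have $j\le2$, and the claim reads $(j+1)^2\le4j+1$. For $p\ge3$,
\[
 \Delta(2j)=\int_0^1p(2j+s)^{p-1}\,ds\ge(3/2)^{p-1}\Delta(j)>2\Delta(j)>f(j+1).
\]
Hence $y'=(j+1)e_3$ satisfies $F(y'-w)\le F(w)+\Delta(a-1)\le R-f(a-1)$. By \eqref{eq:away} with $x=0$, it is a slot.

\emph{Case 3: $a<k$ and $\theta=0$.} The rim points are the vectors $\pm e_l$, and none is a slot. Since $w\in B_a\setminus B_{a+1}$, this implies
\[
 (a+1,w-e_l)\in B\ \text{ if }w_l>0,
 \qquad
 (a-1,w+e_l)\notin B\ \text{ for all }l.
\]
The transfer rule excludes $w_l<a$. If $w_l=a$, the two displayed vectors are permutations of each other, which is also impossible. Thus $w_l\ge d:=a+1\ge2$ for all $l$. If $w_2>d$, then
\[
 z^0=(k-1,\,e_2+e_3)+(d+1,\,w-e_2-e_3)
\]
splits, by the transfer rule applied to $(d,w-e_3)$. Hence $w=(d,\ldots,d)$, $d\le k-1$, and
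\begin{equation}\label{eq:corner}
 (n-1)f(d)+f(d-1)\le R<nf(d).
\end{equation}

Suppose that $d\le k-2$. Start with $w'=e_2+e_3$ and $w''=w-w'$. Move units from $w''$ to $w'$, always in a coordinate where $w'_l<w''_l$. A move raises $G=F(w)-F(w'')$ by at most $\Delta(d-1)$, and it raises $F(w')$ by no more than it raises $G$. Thus $F(w')\le G-2\Delta(d-1)+2$ throughout. Stop as soon as $G\ge\Delta(d)+\Delta(d-1)$ or no move is available. At that time,
\[
 F(w')<\Delta(d)+2\le\Delta(k-1)=R-f(k-1).
\]
Also $F(w'')\le R-f(d+1)$. This follows from \eqref{eq:corner} in the first event, and from $F(w'')\le F(w')$ in the second. Therefore $z^0=(k-1,w')+(d+1,w'')$ splits.

Finally, let $d=k-1$, so that $z^0=(2d+1,d,\ldots,d)$. By \eqref{eq:corner}, $B$ consists of the points $\pm ke_i$ and all points of $[-d,d]^n$ other than its corners. In particular, a vector of $[-2d,2d]^n$ splits if two of its coordinates have absolute value less than $2d$. Note that $k<2d$. Let $z$ and $v$ be the center and offset of $(k,-1,d,\ldots,d)\in\partial B$. Then $v_1\ge0$ and
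\[
 z-z^0=(v_1-d,\,v_2-k,\,v_3,\ldots,v_n)\ne0.
\]
If $v=-ke_2$, then $z$ splits. For any other $v=\pm ke_i$, the difference $z-z^0$ splits. Hence $v\in[-d,d]^n$, and $z-z^0$ splits unless $v_2=-d$. If $v_2=-d$ and $v_1\ge1$, it splits as $-ke_2+(v_1-d,-d,v_3,\ldots,v_n)$. If $v_2=-d$ and $v_1=0$, then $z=(k,-k,d+v_3,\ldots,d+v_n)$ splits. This is the final contradiction.
\end{proof}

\subsection{Radius between two and three}

Now let $k=2$. Put $g=2^p\ge4$ and write $R=mg+\rho$, where $1\le m<n$ and $0\le\rho<g$. Some slots can now be filled, but only in a few ways.

\begin{lemma}\label{lem:fill}
Let $y\ge0$ be a minimal point of $\partial B$ with $y_1=2$, and suppose that its offset satisfies $v_1=0$.
\begin{enumerate}
\item[(i)] If $y$ has a coordinate equal to $1$, then $\supp(v)\subseteq\supp(y)$.
\item[(ii)] If $y=y^*:=2(e_1+\cdots+e_{m+1})$, then $\rho=1$ and $v_2,\ldots,v_{m+1}\ge1$.
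\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $F(v)=R$. If $F(y-e_1)<R$, then $\supp(v)\subseteq\supp(y)$. Indeed, a unit $d$ of $v$ outside $\supp(y)$ would give the splitting $(y-e_1+d)+(v+e_1-d)$. This proves (i), where $F(y)=R+1$.

In (ii), minimality gives $\rho\ge1$. If $\rho\ge2$, the same observation gives $F(v)\le mg<R$, so $\rho=1$. If, say, $v_2=0$, then the part of $v$ outside $\supp(y)$ has $F$-value at least $g+1$ and hence at least two nonzero coordinates. Let $d$ consist of one unit from each of two of them. Then the center splits as $(y-e_1-e_2+d)+(v+e_1+e_2-d)$.
\end{proof}

\begin{proposition}\label{prop:k2}
There is no complete covering with $k=2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, $a=0$ forces $R=g$, and $a=1$ forces $m=1$. If $a=1$ and $\rho\ge1$, then $w$ is a $0$-$1$ vector outside $B_2+B_2$.

If $a=2$, every rim point $y'\ge0$ with support $\{2,\ldots,m+1\}$ is a slot. Indeed, $|y'-w|\le w$ if $w_{m+1}>0$, and $|y'-w|\le y'$ otherwise. In both cases $y'-w\in B_1$.

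\emph{Case 1: $\rho\ge2$.} The rim point $y'=2(e_2+\cdots+e_{m+1})$ is a slot. For $a=2$ this was just shown, and for $a=1$ we have $|y'-w|=w\in B_1\setminus B_2$. This contradicts Lemma~\ref{lem:fill}(ii).

\emph{Case 2: $\rho=0$ and $m\ge2$.} The points $y^*-e_2$ and $y^*-e_3$ come from slots. By Lemma~\ref{lem:fill}(i), both have offset $2(e_2+\cdots+e_{m+1})$. Their centers differ by $e_2-e_3$, which splits.

\emph{Case 3: $\rho=1$ and $m\ge2$.} The point $y^*$ comes from a slot. Its offset $v$ satisfies $v_1=0$ and $F(v)>mg$, so $n\ge m+2$. For $\varepsilon=\pm1$ and $2\le l\le m+1$, consider
\[
 y^{l,\varepsilon}=y^*-e_l+\varepsilon e_{m+2}=(2,y').
\]
Since $w\in B_2$, we have $w_{m+2}\le1$. If $w_{m+2}=0$, then $|y'-w|\le|y'|$. If $w_{m+2}=1$, then $F(y'-w)\le F(w)+g-1\le R-1$. Hence $y'$ is a slot. By Lemma~\ref{lem:fill}(i), the offset of $y^{l,\varepsilon}$ has absolute value $2(e_2+\cdots+e_{m+2})-e_{i(l)}$ for some index $i(l)$.

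For fixed $\varepsilon$, the differences between the resulting centers split, so these centers coincide. Thus $e_l+e_{i(l)}$ does not depend on $l$. This forces $m=2$, and the common center is $z^\varepsilon=(2,3,3,3\varepsilon,0,\ldots,0)$. Choose $\varepsilon$ with $\varepsilon v_4\ge0$. Since $v_2,v_3\ge1$, the nonzero vector
\[
 (y^*+v)-z^\varepsilon=-2\varepsilon e_4+(v-e_2-e_3-\varepsilon e_4)
\]
splits, a contradiction.

\emph{Case 4: $R=g+1$ and $n\ge4$.} If $a=2$, then $w\in\{0,e_2\}$. If $a=1$, then $w$ consists of $s\ge3$ ones. The rim points $e_2-e_3$ and $e_2-e_4$ are slots when $a=1$ and $s=3$, and $e_2+e_3$ and $e_2+e_4$ are slots otherwise. By Lemma~\ref{lem:fill}(i), up to the signs of the third and fourth coordinates, the two centers are
\[
 (2,3,2,0)\text{ or }(2,2,3,0),
 \qquad\text{and}\qquad
 (2,3,0,2)\text{ or }(2,2,0,3),
\]
followed by zeros. The nonzero absolute values in their difference are $(2,2)$, $(1,2,3)=(1,1,1)+(0,1,2)$, or $(3,3)=(2,1)+(1,2)$. Each of these splits.

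\emph{Case 5: $R=g+1$ and $n=3$.} Here $a=2$ and $w\in\{0,e_2\}$, so $e_2\pm e_3$ are slots. They give two centers with first coordinate $2$ that are signed permutations of $(2,2,3)$. The same holds for all six directions, and each such center serves at most two directions. There are therefore at least six of these centers, and each covers two of the twelve signed permutations of $(2,2,0)$.

By Lemma~\ref{lem:offset}, the offset of $(2,1,1)$ is $(1,1,1)$ or a permutation of $(2,1,0)$. Its center therefore has positive coordinates and covers $(2,2,0)$ or $(2,0,2)$. By symmetry, every open octant contains a center covering one of the twelve points. The twelve points are thus covered at least $2\cdot6+2=14$ times in total, which is impossible.

\emph{Case 6: $R=g$.} Here $B=T(n,g)\cup\{\pm2e_i\}$, and every vector with $\|z\|_\infty\le2$ and $\|z\|_1\le2g$ splits. Let $u\perp u'$ be directions. By Lemmas~\ref{lem:offset} and~\ref{lem:fill}(i), the center of $2u+u'$ is one of
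\begin{equation}\label{eq:list}
 4u+u',\qquad 2u+3u',\qquad 3u+u'+v',
\end{equation}
where $v'\in T(n,g-1)$, $v'\perp u$, and $\ip{v'}{u'}\ge0$.

Suppose that this center is $z=3u+2u'+v''$ with $v''\ne0$ orthogonal to $u$ and $u'$. Then $\|v''\|_1\le g-2$, and $z$ does not cover $u+2u'$. The center of that point is given by \eqref{eq:list} with $u$ and $u'$ exchanged. In all three cases, its difference from $z$ has maximum norm at most $2$ and $\ell_1$-norm at most $3+(g-2)+(g-1)=2g$, so it splits. Next, if the center is $3u+z'$ with $z'\in\{0,\pm1\}^n$ and $z'\perp u$, then $\|z'\|_1=g$, because otherwise $2u+(u+z')$ is a splitting.

The center of $2u+u'$ is therefore $4u+u'$, $3u+2u'$, $2u+3u'$, or $3u+z'$ with $\|z'\|_1=g\le n-1$. Each of these covers $3u$ or $3u'$, so at most $2n$ centers occur. Each serves at most $\max\{2,n-1\}=n-1$ ordered pairs $(u,u')$. Since there are $4n(n-1)$ such pairs, we have a contradiction.
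\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Cubes tile $\Z^n$. Every other ball is excluded by Propositions~\ref{prop:k3} and~\ref{prop:k2}.
\end{proof}

\section{Nonexistence of Perfect Codes of Small Radius}\label{sec:small}

Throughout this section, $n>t\ge2$ and $C$ is a perfect code for $T=T(n,t)$. The \emph{weight} of a vector is its $\ell_1$-norm, and $E_j=2^j\binom nj$. We write $y\preceq z$ if $y_iz_i\ge0$ and $|y_i|\le|z_i|$ for all $i$.

A vector with $\|z\|_\infty\le2$ is \emph{short} if its weight is at most $2t$, and \emph{near} if its weight is $2t+1$ or $2t+2$. The short vectors are exactly the elements of $T+T$. Since $|T|$ is odd, Theorem~\ref{thm:known}(i) shows that
\begin{equation}\label{eq:short}
 \text{distinct codewords differ neither by a short vector nor by twice a short vector.}
\end{equation}

Fix a translation-invariant mean $\cM$ on the bounded functions on $\Z^n$. The indicator function $\chi$ of $C$ satisfies $\cM(\chi)=1/|T|$. The \emph{average} of a bounded function on $C$ is $|T|$ times the mean of its extension by zero. By invariance, averages are unchanged under bijections that move codewords a bounded distance.

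\subsection{Twists}

\begin{lemma}\label{lem:twist}
For $c\in C$ and a direction $u$, the center of $c+2u$ is
\[
 \tau_u(c)=c+3u+\sigma_c(u),
\]
where $\sigma_c(u)$ is zero or a direction orthogonal to $u$. Moreover, $\tau_{-u}(\tau_u(c))=c$.
\end{lemma}

\begin{proof}
Let $c=0$. The center $z$ of $2u$ has weight at most $t+2\le2t$ and is not short. Hence $z=3u+z'$ with $z'\perp u$ and $z'\in T(n,t-1)$. Suppose that $z'$ has weight $j\ge2$, and choose $a\in T$ of weight $t-j$ with support disjoint from that of $z$. The point $2u+a$ is not covered by $z$. Its center has weight at most $2t$, so it equals $3u+a+v$ with $v\in T(n,t-1)$. The difference $a+v-z'$ of the two centers is short, a contradiction. Finally, $\tau_u(0)-2u=u+\sigma_0(u)\in T$.
\end{proof}

We call $u$ \emph{twisted} at $c$ if $\sigma_c(u)\ne0$. Let $\nu(c)$ be the number of twisted directions at $c$, and let $D_0$ be the average of $\nu$.

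\begin{lemma}\label{lem:four}
No two codewords differ by $4u+z'$, where $z'\perp u$, $\|z'\|_\infty\le2$, and $\|z'\|_1\le2t-2$.
\end{lemma}

\begin{proof}
Suppose that $0$ and $z=4u+z'$ are codewords. Consider a codeword
\[
 c=3u+2(u_1+\cdots+u_i)+\sigma,
\]
where $u_1,\ldots,u_i$ are distinct directions with $\ip{z'}{u_l}=2$, and $\sigma$ is zero or a direction. The codeword $\tau_u(0)$ has this form with $i=0$. Choose $c$ with $i$ maximal, and put $z''=z'-2(u_1+\cdots+u_i)$. The vector $z-c=u+z''-\sigma$ has weight at most $2t$.

If $z=c$, then $z''=0$ and $z$ is twice a short vector, contrary to \eqref{eq:short}. Otherwise $z-c$ has a coordinate $\pm3$, so $u_{i+1}=-\sigma$ satisfies $\ip{z''}{u_{i+1}}=2$. Then $\tau_{u_{i+1}}(c)$ contradicts the maximality of $i$.
\end{proof}

\subsection{The local decomposition and the lower bound}

For $x\in\Z^n$, let $\wt(x)$ be the weight of its offset. Let $M(x)$ be the number of directions $u$ for which the offset $v$ of $x+u$ satisfies $\ip vu=1$. Put
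\[
 Z(x)=M(x)-\wt(x),\qquad V=|T|\,\cM(Z^2),
\]
and let $\delta\in\{0,\ldots,t\}$ be the residue of $2n+2$ modulo $t+1$.

\begin{lemma}\label{lem:lower}
We have $V\ge\delta(t+1-\delta)E_t$. If $\delta=0$, then $V=0$.
\end{lemma}

\begin{proof}
Translate so that the center of $x$ is $0$. Suppose first that $\wt(x)<t$. If $\ip xu\le0$, then $x+u\in T$, and $u$ is not counted by $M(x)$. If $\ip xu=1$, the center of $x+u$ has weight at most $2t$ and is not short, so $u$ is counted. Hence $Z(x)=0$.

Now let $\wt(x)=t$. The $t$ directions with $\ip xu=-1$ are not counted. For each of the other $2n-t$ directions, the center $z$ of $x+u$ does not cover $x$. Thus either $u$ is counted, or $z-x$ is a sum of $t+1$ orthogonal directions, one of which is $u$. Each center of the second kind accounts for exactly $t+1$ directions. Therefore $M(x)\equiv2n-t$ and $Z(x)\equiv\delta\pmod{t+1}$.

For each $u$, translation invariance shows that the condition on $x+u$ in the definition of $M$ has the same mean as the same condition on $x$. Summing over $u$ gives $\cM(Z)=0$. The set on which $\wt(x)=t$ has mean $E_t/|T|$, and $(Z-\delta)(Z-\delta+t+1)\ge0$ on this set. Taking means proves the inequality. If $\delta=0$, then $Z\ge-t$ implies $Z\ge0$. As $Z$ is bounded and has mean zero, $V=0$.
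\end{proof}

\subsection{Coefficient gaps and the upper bound}

Let $\lambda(z)$ be the average of $\chi(c+z)$ over $c\in C$. Let $b_K$ be the sum of $\lambda(z)$ over the near vectors with exactly $K$ coordinates $\pm2$. We always write $s=t+1-K$, so such a vector has $2s-1$ or $2s$ coordinates $\pm1$. If $K\le t$, two such vectors with the same $\pm1$ part differ by twice a short vector. Thus \eqref{eq:short} gives
\begin{equation}\label{eq:bK}
 b_{t+1}=0,\qquad b_K\le E_{2s}+E_{2s-1}\quad(K\le t).
\end{equation}
The relevant central gaps are the Catalan numbers
\[
 G_s=\binom{2s}s-\binom{2s}{s-1}=\frac1{s+1}\binom{2s}s.
\]

\begin{proposition}\label{prop:identity}
With $\gamma_K=K(K-1)G_sb_K$, we have
\begin{equation}\label{eq:identity}
 V=\sum_{K=2}^t\gamma_K.
\end{equation}
\end{proposition}

\begin{proof}
Identify a finite set of vectors with the Laurent polynomial $\sum X^z$, and let $\Lambda$ be the linear functional with $\Lambda(X^z)=\lambda(z)$. It vanishes on nonzero short vectors. The tiling property gives $\Lambda(TH)=H(1,\ldots,1)$ for every Laurent polynomial $H$.

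Put $\eta_i^{(j)}=X_i^j+X_i^{-j}$, $\eta_i=\eta_i^{(1)}$, and $\omega_i=\eta_i-\eta_i^{(2)}$. Then $\Lambda$ vanishes on all multiples of $\omega_iT$. Let $P_i$ and $S_i$ consist of the vectors of $T$ with $i$th coordinate zero and with weight less than $t$ and equal to $t$, respectively. By definition, $-Z$ is the convolution of $\chi$ with $W=\sum_i\omega_iP_i$. Since $W$ is invariant under $X\mapsto X^{-1}$, we have $V=\Lambda(W^2)$.

For the diagonal terms, we use
\[
 \omega_i^2=2\omega_i(1+\eta_i)+\eta_i^{(4)}+\eta_i^{(2)}-2\eta_i,
 \qquad
 T=(1+\eta_i)P_i+S_i.
\]
Lemma~\ref{lem:four} gives $\Lambda(\eta_i^{(4)}P_i^2)=0$. The products $\eta_i^{(2)}P_i^2$, $\eta_iP_i^2$, and $\eta_iP_iS_i$ contain only nonzero short vectors. Hence
\[
 \Lambda(\omega_i^2P_i^2)=2\Lambda(\eta_i^{(2)}P_iS_i).
\]
After summation over $i$, a near vector of weight $2t+1$ receives the coefficient $2K\binom{2s-1}s$, and no other vector contributes.

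For $i\ne j$, let $Q_l$ consist of the vectors of $T(n,l)$ that vanish in coordinates $i$ and $j$. Then $P_i=Q_{t-1}+\eta_jQ_{t-2}$ and $T=Q_t+(\eta_i+\eta_j)Q_{t-1}+\eta_i\eta_jQ_{t-2}$. Consequently,
\[
 P_iP_j=H_{ij}+TQ_{t-2},\qquad H_{ij}=Q_{t-1}^2-Q_tQ_{t-2}.
\]
Every vector in $\omega_i\omega_jH_{ij}$ is nonzero and is short or near. We therefore need only the terms of $H_{ij}$ of weight $2t-3$ or $2t-2$, and these arise without cancellation. If such a term has $t-1-l$ coordinates $\pm2$, then distributing its $2l-1$ or $2l$ coordinates $\pm1$ between the factors gives the coefficient $\binom{2l}l-\binom{2l}{l-1}=G_l$.

Now sum over ordered pairs $(i,j)$. Pairs of coordinates $\pm2$ give each near vector the coefficient $K(K-1)G_s$. Pairs consisting of a coordinate $\pm2$ and a coordinate $\pm1$ contribute only in weight $2t+1$, where they give
\[
 -2K(2s-1)G_{s-1}=-2K\binom{2s-1}s.
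\]
This cancels the diagonal contribution and proves \eqref{eq:identity}.
\end{proof}

We bound the right side of \eqref{eq:identity} by double counting. Let $Y_i$ be the set of vectors of weight $t+1$ or $t+2$ with maximum norm $2$ and exactly $i$ coordinates $\pm2$. If a near vector $z$ covers $y\in Y_i$, then comparison of weights gives $y\preceq z$. Moreover, $y$ is nonzero wherever $z$ is $\pm2$. Thus $z$ covers exactly $\binom Ki\binom{2s}{s+1-i}$ points of $Y_i$, and
\begin{equation}\label{eq:packing}
 \sum_K\binom Ki\binom{2s}{s+1-i}b_K\le|Y_i|.
\end{equation}
Let $\Phi\ge0$ be the difference between the two sides for $i=2$. It is the average number of $y\in Y_2$ for which the center of $c+y$ does not differ from $c$ by a near vector. We have $\binom{2s}{s-1}=sG_s$, $s+(K-2)=t-1$, and $|Y_2|=\binom t2E_t+\binom{t-1}2E_{t-1}$. Therefore
\begin{equation}\label{eq:upper}
 V=tE_t+(t-2)E_{t-1}-\frac{2\Phi}{t-1}+\frac1{t-1}\sum_{K=3}^t(K-2)\gamma_K.
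\end{equation}

\subsection{Comparison of the two bounds}

\begin{proposition}\label{prop:compare}
Suppose that $t=2$, or that $t=3$ and $n\notin\{5,6,7,8\}$, or that $t\ge4$ and $n$ is sufficiently large. Then $\delta=0$ or $D_0=0$.
\end{proposition}

\begin{proof}
Assume that $\delta\ne0$. By Lemma~\ref{lem:lower}, $V\ge tE_t$. If $t$ is odd, then $\delta$ is even, and so $V\ge2(t-1)E_t$.

For $t=2$, equation \eqref{eq:upper} reads $V=2E_2-2\Phi$, so $\Phi=0$. If $u$ is twisted at $c$, then $c+2u+2\sigma_c(u)$ has center $\tau_u(c)$ and is counted by $\Phi$. Hence $D_0=0$.

For $t=3$, we have $\gamma_3=6b_3$. By \eqref{eq:bK} and \eqref{eq:upper},
\[
 V\le3E_3+4E_2+3E_1.
\]
This is less than $4E_3$ when $2(n-2)/3>4+3/(n-1)$, which holds for $n\ge9$. For $n=4$, only signed permutations of $(2,2,2,1)$ contribute to \eqref{eq:identity}. The argument for \eqref{eq:bK} then gives $V\le6E_1=48<128=4E_3$. Both bounds are contradictions.

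Let $t\ge4$. Implied constants below depend only on $t$. For $s=t-2$, we have $\binom{2s}{s-2}=(t-2)(t-3)G_s/t$. Also $|Y_3|=\binom{t-1}3E_{t-1}+O(n^{t-2})$. Thus \eqref{eq:packing} gives
\[
 \gamma_3\le t(t-1)E_{t-1}+O(n^{t-2}).
\]
Now let $K\ge4$. If $s\ge3$, then $b_K\le|Y_4|=O(n^{t-2})$ by \eqref{eq:packing}. If $s\le2$, then $b_K=O(n^{2s})$ by \eqref{eq:bK}, and this is $O(n^{t-2})$ unless $t=5$. For $t=5$, we obtain $V\le5E_5+O(n^4)<8E_5$. For every other $t\ge4$, Lemma~\ref{lem:Phi} in the appendix and \eqref{eq:upper} give
\[
 V\le tE_t+\bigl((t-2)-2t+t\bigr)E_{t-1}+O(n^{t-2})<tE_t
\]
for large $n$. Again we have a contradiction.
\end{proof}

\subsection{Reduction to ternary codes}

By Theorem~\ref{thm:known}(i), $C$ is also a perfect code for $2^hT$ for every $h\ge0$. All the preceding arguments remain valid, with the same mean, when every displacement is multiplied by $2^h$. Let $D_h$ be the average number of twisted directions at scale $2^h$.

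\begin{lemma}\label{lem:contract}
Suppose that $\delta=0$, and that $t=2$ or $n\ge t+4$. Then $D_h\to0$.
\end{lemma}

\begin{proof}
Call $c\in C$ \emph{clean} if $C-c$ contains no near vector with $K\ge2$. By Lemma~\ref{lem:lower} and \eqref{eq:identity}, the other codewords form a set of mean zero. We first show that, for clean $c$ and directions $u\perp u'$,
\begin{equation}\label{eq:square}
 \sigma_c(u)\perp u'\ \text{ and }\ \sigma_c(u')\perp u
 \quad\Longrightarrow\quad c+3u+3u'\in C.
\end{equation}
Let $c=0$. Write $q=\tau_{u'}(\tau_u(0))=3u+3u'+\sigma_1+\sigma_2$, where $\sigma_1=\sigma_0(u)$. If $\sigma_1=\sigma_2\ne0$, also write $q'=\tau_{-\sigma_1}(q)=3u+3u'-\sigma_1+\sigma_3$. These twists lie on at most two axes, and exchanging $u$ and $u'$ gives at most two more. Choose $a\in T$ of weight $t-2$ that vanishes on these axes and on those of $u$ and $u'$.

Let $z$ be the center of $2u+2u'+a$. It is not short, and it is not near because $0$ is clean. By symmetry, we may therefore assume $\ip zu=3$. If $\ip z{u'}\le2$, then $z-\tau_u(0)$ is short and nonzero. Hence $z=3u+3u'+a+v$, where $v\in T(n,t-2)$ is orthogonal to $u$ and $u'$. If $v\ne-a$, then $z$ has a nonzero coordinate in $\supp(a)$, so it differs from $q$ and $q'$. The vector $z-q$ is short unless $\sigma_1=\sigma_2\ne0$ and $\ip v{\sigma_1}=-1$, and in that event $z-q'$ is short. Thus $v=-a$, which proves \eqref{eq:square}.

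Suppose now that $u$ is twisted at $c$ at scale $2$, so that $d=c+6u+2w\in C$ for a direction $w\perp u$. Assume that $c$ and $d$ are clean. At least $2n-6$ directions $u'$ are orthogonal to $u$, $\sigma_c(u)$, and $\sigma_d(-u)$. For each of them, $\sigma_c(u')=\pm u$ or $\sigma_d(u')=\pm u$. Otherwise \eqref{eq:square} would give codewords $c+3u+3u'$ and $d-3u+3u'$ that differ by $2w$. The map $(c,u)\mapsto(d,-u)$ is an involution, and each $c$ has $2\nu(c)$ pairs $(u,u')$ with $\sigma_c(u')=\pm u$. Averaging gives
\[
 (2n-6)D_1\le4D_0.
\]
The same inequality relates $D_{h+1}$ to $D_h$, which proves the lemma for $n\ge6$.

The only remaining case is $(n,t)=(5,2)$. In the tiling by $2T$, the center of $c+u$ differs from the clean codeword $c$ by neither a short nor a near vector. It is therefore $c+3u+2v$, where $v\perp u$ has weight at most one. Comparison with $\tau_u(c)$ gives $v=-\sigma_c(u)$. Similarly, $d-3u-2\sigma_d(-u)\in C$. These two codewords differ by $2\bigl(w+\sigma_c(u)-\sigma_d(-u)\bigr)$. By \eqref{eq:short}, the vector in parentheses is $0$ or $3w$, so both twists belong to $\{0,\pm w\}$. We may thus replace $2n-6$ by $2n-4$, which gives $6D_{h+1}\le4D_h$.
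\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Existence for $(n,t)=(11,2)$ was recalled in Section~\ref{sec:constructions}. Conversely, let $C$ be a perfect code.

If $t=3$ and $n=5,6,7,8$, then $|T|=131,233,379,577$, respectively. These numbers are prime, so by Theorem~\ref{thm:known}(ii) we may take $C$ to be linear. The $2n$ directions have distinct nonzero images in $\Z^n/C\cong\Z_{|T|}$, and Lemma~\ref{lem:twist} shows that multiplication by $3$ permutes these images. Multiplying the images of $e_1,\ldots,e_n$ gives $3^n\equiv\pm1\pmod{|T|}$. The four residues are $112$, $30$, $292$, and $214$, a contradiction.

In all other cases, Proposition~\ref{prop:compare} and Lemma~\ref{lem:contract} give $h$ with $5^nD_h<1$. Hence there is $x$ such that no codeword $x+2^hz$ with $z\in[-2,2]^n$ has a twisted direction at scale $2^h$. The set $C'=\{z:x+2^hz\in C\}$ is a perfect code for $T$, and within $[-2,2]^n$ membership in $C'$ depends only on $z$ modulo $3$. For each $y\in\{0,\pm1\}^n$, the set $y+T\subseteq[-2,2]^n$ contains exactly one element of $C'$. The residues of $C'\cap[-2,2]^n$ therefore form a perfect $t$-error-correcting code in $\mathbb F_3^n$. By Theorem~\ref{thm:known}(iii), $(n,t)=(11,2)$.
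\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid} and Corollary~\ref{cor:p}]
For $R\ge2^p$, apply Theorem~\ref{thm:local}. For $2\le R<2^p$, the ball is a cube if $R\ge n$, and it is $T(n,R)$ otherwise. Theorem~\ref{thm:small} decides every $n$ for $R\le3$, and all but finitely many $n$ for each $R\ge4$. Finally, a Euclidean ball is the cube $[-k,k]^n$ exactly when $nk^2\le R<(k+1)^2$. For $n\ge3$, this means $k=1$ and $n=R=3$.
\end{proof}

\section{Conclusion and Further Remarks}\label{sec:conclusion}

In dimension at least three, the only discrete Euclidean balls that tile are the crosses, the $3\times3\times3$ cube, and the ball of the ternary Golay code. For every integer $p\ge2$ and every radius at least two, the first outer shell alone decides whether a perfect code exists.

For $p\ge3$, the classification is not complete. The undecided balls are $T(n,t)$ with $4\le t<2^p$ and $n$ below a bound depending on $t$, which we have not made explicit. We expect that none of them tiles. It also remains to treat non-integer exponents, especially $1<p<2$, and alphabets $\Z_q$ with $q\le2\lfloor r\rfloor$.

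\appendices
\section{The Technical Estimate for $\Phi$}

\begin{lemma}\label{lem:Phi}
For fixed $t\ge4$, we have $\Phi\ge t(t-1)E_{t-1}-O(n^{t-2})$.
\end{lemma}

\begin{proof}
Let $c\in C$, and let $(u,u')$ be an ordered pair of orthogonal directions. There are $(1+O(1/n))(t-1)E_{t-1}/(2n)$ vectors $a\in T$ of weight $t-2$ orthogonal to $u$ and $u'$. Let $\varphi(c,u,u')$ be the proportion of them for which the center of $c+2u+2u'+a$ does not differ from $c$ by a near vector. Each such point arises from two ordered pairs. It therefore suffices to show that $\sum_{u,u'}\varphi(c,u,u')$ has average at least $4tn-O(1)$.

Take $c=0$, and write
\[
 c'=\tau_u(0)=3u+\sigma_1,\qquad q=\tau_{u'}(c')=3u+3u'+\sigma_1+\sigma_2.
\]
If the center $z$ of $2u+2u'+a$ is near, then $z=2u+2u'+z'$ with $z'$ orthogonal to $u$ and $u'$. Here $a\preceq z'$, $5\le\|z'\|_1\le2t-2$, and every coordinate $\pm2$ of $z'$ lies in $\supp(a)$. In each situation below, this produces a nonzero short difference of codewords, so the center cannot be near.

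(a) If $\sigma_1=\sigma_2=0$, then $z-q$ is short. Hence $\varphi=1$.

(b) If $\sigma_1=u'$, then $z-c'$ is short. If $\sigma_1=-u'$, then $z-q=-u+z'-\sigma_2$ is short whenever $a\perp\sigma_2$. Hence $\varphi=1-O(1/n)$ when $\sigma_0(u)=\pm u'$, and by symmetry also when $\sigma_0(u')=\pm u$.

(c) Suppose that $\sigma_1$ and $\sigma_2$ are orthogonal to $u$ and $u'$, and that $e\in\{1,2\}$ of them are nonzero. If $\sigma_1=-\sigma_2$, then $\varphi=1$ as in (a). Otherwise we use the following disjoint events.
\begin{itemize}
\item If $0\ne\sigma_1\preceq a$, then $z-c'$ is short.
\item If $0\ne\sigma_2\preceq a$, $\sigma_2\perp\sigma_1$, and $a\perp\sigma_1$, then $z-q$ is short.
\item If $\sigma_1=\sigma_2\ne0$, $-\sigma_1\preceq a$, and $a\perp\sigma_q(-\sigma_1)$, then $z-\tau_{-\sigma_1}(q)$ is short.
\end{itemize}
Exactly $e$ of these events are available, so $\varphi\ge e(t-2)/(2n)-O(n^{-2})$.

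The two conditions in (b) cannot hold together, because $\tau_u(0)-\tau_{u'}(0)$ would be twice a short vector. A pair cannot belong to both (a) and (b), because $q-\tau_{u'}(0)$ would be $2u$ or $4u$. Thus (b) supplies $4\nu(c)$ ordered pairs, none of which belongs to (a).

We count the other pairs from the middle codeword $c'$. The map $(c,u)\mapsto(c',-u)$ is an involution, and $\sigma_1=-\sigma_{c'}(-u)$, $\sigma_2=\sigma_{c'}(u')$. Put $\pi=2n-\nu$. On average, (a) supplies at least $\pi(\pi-2)$ pairs. The number of nonzero vectors among $\sigma_1,\sigma_2$, summed over all pairs, has the same average as $2\nu(2n-2)$. On average, only $O(n)$ pairs belong to (b) or have $\sigma_2=\pm u$, and omitting them from (c) costs $O(1)$. The average of $\sum\varphi$ is therefore at least the average of
\[
 \pi(\pi-2)+4\nu+2(t-2)\nu-O(1)=4tn+\pi^2-(2t+2)\pi-O(1),
\]
which is at least $4tn-O(1)$.
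\end{proof}

\paragraph*{\bf Declaration of generative AI use}
This paper was written by an AI system. The proofs use no computer calculations.

\end{document}
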